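\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=28mm]{geometry}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\hspace{1ex}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}{2ex}{0ex}%
  {\normalfont\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\newtheoremstyle{thm}{1em}{3pt}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\newtheoremstyle{dfn}{1em}{3pt}{}{}{\bfseries}{. ---}{0.5em}{}
\swapnumbers
\theoremstyle{thm}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{dfn}
\newtheorem*{rem*}{Remark}

\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\op}{\mr{op}}
\newcommand{\Sch}{\mr{Sch}}
\newcommand{\Ch}{\mr{Ch}}
\newcommand{\Map}{\mr{Map}}
\newcommand{\Mor}{\mr{Mor}}
\newcommand{\Corr}{\mathbf{Corr}}
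\newcommand{\Lin}{\mathbf{LinCat}_{\mc{A}}}
\newcommand{\lin}{\mc{L}\mr{in}\mc{C}\mr{at}_{\mc{A}}}
\newcommand{\Ar}{\widetilde{\mr{Ar}}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ch}[1]{\langle #1\rangle}

\begin{document}
\title{A short construction of the enhanced bivariant homology functor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abe showed that the bivariant homology of a six functor formalism is an
$\infty$-functor on a category of arrows. We give a short proof of his
theorem, in its original generality, by descending a mapping space along a
last vertex functor.
\end{abstract}

\section*{Introduction}
A six functor formalism attaches to a separated morphism $f\colon X\to Y$ the
spectrum $\Mor(f_!\mathbf{1}_X,\mathbf{1}_Y)$. This is a bivariant theory in
the sense of Fulton and MacPherson \cite{FM}. It gives cohomology when $f$ is
an identity, and Borel--Moore homology when $Y$ is the base. Its classes pull
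back along any morphism $Y'\to Y$ and push forward along proper morphisms over
$Y$, and both operations are indexed by a single category $\Ar$ of arrows.
Functoriality up to homotopy is elementary. Gluing arguments need coherent
functoriality, which is provided by the following theorem of Abe (see
\cite{A2} for an application, and Theorem \ref{main} for the full statement).

\begin{thm*}[{\cite[Theorem 5.3]{A}}]
Let $\D$ be a six functor formalism, given as a $2$-functor on the
$(\infty,2)$-category of correspondences of \cite{GR}. Then its bivariant
homology lifts to an $\infty$-functor on $\Ar^{\op}$.
\end{thm*}

As Abe points out, the difficulty is that pullbacks come from $1$-morphisms of
correspondences and pushforwards from $2$-morphisms. His proof, the only one
we know of, has two parts. The first constructs a lax functor by an operadic
Kan extension along $\infty$-categories of enriched strings, using an explicit
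model for dual fibrations \cite[\S2, \S4]{A}. The second extracts from it a
map of simplicial $\infty$-categories, and ``integrates'' this map by a
combinatorial study of $\mr{Fun}(\Delta^1,\Delta^n)$ \cite[\S5]{A}.

We use none of these constructions. Let $x$ be a chain of successive base
changes $f_i\colon X_i\to Y_i$, $0\leq i\leq n$. By its very definition, $\D$
attaches to $x$, functorially, an $\infty$-category $N_x$ which contains the
coefficient categories of the base and of all the $Y_i$. The bivariant
homology of $f_n$ is an object of maps in $N_x$, and is therefore functorial
in $x$. Since it depends only on the last term of the chain, it descends to
$\Ar^{\op}$. This descent is proved by writing down two adjunctions between
ordinary categories.

Some ingredients are borrowed. The simplex of correspondences attached to a
chain is the one in \cite[5.8]{A}, and morphism objects across a fibration
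over $\Delta^1$ appear in \cite[4.9]{A}. Our descent lemma is a fibred variant
of Joyal's theorem that the last vertex map is a localization; see
\cite[Theorem 1.3]{S}, and \cite[\S2]{H} for a treatment by adjoint functors.
It takes the place of \cite[5.13]{A}, and is akin to the recovery of a
factorization system from its double category \cite{J}. No result of these
papers is used in the proof. Abe's lax functor also records products. They are
not part of the theorem, and we do not treat them.

In \S\ref{prelim} we list the general facts we need and spell out what a
$2$-functor provides. The descent lemma is in \S\ref{chains}, and the theorem
is proved in \S\ref{bivariant}.

\subsection*{Conventions and notations}\mbox{}\\
\indent
We follow \cite{HTT}. A \emph{category} is an ordinary one, and is identified
with its nerve. We write $[n]^{\triangleleft}=\{-1<0<\dots<n\}$, and enlarge
the universe when needed.

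Throughout, $\mc{A}$ is a presentable monoidal $\infty$-category, not
necessarily symmetric or stable. We write $\lin$ for the $\infty$-category of
right $\mc{A}$-modules in presentable $\infty$-categories. For objects $P,Q$
of such a module, $\Mor(P,Q)\in\mc{A}$ represents the presheaf
$a\mapsto\Map(P\otimes a,Q)$. It exists by the adjoint functor theorem. A
linear functor $G$ induces a morphism $\Mor(P,Q)\to\Mor(GP,GQ)$ through the
equivalence $G(P\otimes a)\simeq GP\otimes a$.

\section{Some preliminaries}\label{prelim}

\subsection{}\label{facts}
Besides the Yoneda lemma and the straightening equivalence
\cite[3.2.0.1]{HTT}, we use three facts.
\begin{itemize}
\item[(a)] Let $\mc{N}\to K$ be a coCartesian fibration over a category, with
transport functors $T_u$. Suppose that $u$ is the only morphism from $k$ to
$k'$. Then the coCartesian edge $d\to T_ud$ induces an equivalence
\[
 \Map_{\mc{N}}(d,z)\simeq\Map_{\mc{N}_{k'}}(T_ud,z),
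\]
natural in $d\in\mc{N}_k$ and $z\in\mc{N}_{k'}$ \cite[2.4.4.2]{HTT}. Suppose
also that $v\colon k'\to k''$ is given and $vu$ is the only morphism from $k$
to $k''$. The coCartesian edge $z\to T_vz$ is natural in $z$, so composition
with it corresponds to the map $\Map(T_ud,z)\to\Map(T_vT_ud,T_vz)$ induced by
$T_v$.

\item[(b)] A right adjoint is cofinal. Hence precomposing a diagram with it
changes neither the existence nor the value of the colimit
\cite[4.1.3.1, 4.1.1.8]{HTT}.

\item[(c)] Let $\ell\colon C\to E$ and $F\colon C\to\mc{C}$ be functors.
Suppose that, for each $e\in E$, the restriction of $F$ to $C\times_EE_{/e}$
has a colimit. Then there are a functor $H\colon E\to\mc{C}$ and a
transformation $F\to H\ell$ exhibiting each $H(e)$ as this colimit
\cite[4.3.2.13, 4.3.3.2]{HTT}.
\end{itemize}

\subsection{}\label{corr}
As in \cite{GR} and \cite{A}, an $(\infty,2)$-category is a complete Segal
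object in $\infty$-categories, and a $2$-functor is a map of simplicial
objects. We recall the two examples which occur in the theorem.

Let $\Sch$ be any category with finite limits. Write $*$ for its final object
and $\pi_X\colon X\to *$ for the projection. Let $\mr{prop}\subset\mr{sep}$ be
classes of morphisms as in \cite[Ch.~7, 1.1.1]{GR}. In particular, both
contain the isomorphisms and are stable under composition and base change. We
call the members of $\mr{prop}$ \emph{proper}.

The $n$-th term of
$\Corr=\Corr(\Sch)^{\mr{prop}}_{\mr{sep};\mr{all}}$ is the following category.
An object is a diagram $Z=(Z_{ij})_{0\leq j\leq i\leq n}$ in $\Sch$, with
arbitrary arrows $Z_{i+1,j}\to Z_{ij}$, with arrows $Z_{ij}\to Z_{i,j+1}$ in
$\mr{sep}$, and with all squares Cartesian. A morphism is a map of diagrams
which is termwise proper and is invertible on the $Z_{ii}$. The simplicial
operators reindex the diagram. Thus the $1$-morphisms from $X$ to $Y$ are the
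correspondences $X\leftarrow Z\to Y$ whose second leg is in $\mr{sep}$. The
functor $\Sch^{\op}\to\Corr$ sends a simplex
$(Y_0\leftarrow\dots\leftarrow Y_n)$ to the diagram $Z_{ij}=Y_i$.

\subsection{}\label{lincat}
The $n$-th term of $\Lin^{2\text{-}\op}$ is the following $\infty$-category
\cite[3.6--3.12]{A}. An object is a coCartesian fibration over $[n]$ with a
fibrewise right action of $\mc{A}$, classified by a functor $[n]\to\lin$. A
morphism is a linear functor over $[n]$ which is an equivalence on each fibre.
It need not preserve coCartesian edges. The simplicial operators are given by
base change, and $\lin$ maps to $\Lin^{2\text{-}\op}$ by unstraightening.

For $n=1$, let $N_G$ and $N_{G'}$ be the fibrations classified by two parallel
linear functors. A morphism $N_G\to N_{G'}$ which is the identity on the
fibres is the same as a linear transformation $\tau\colon G'\to G$: it sends
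the coCartesian edge $d\to Gd$ to the composite
$d\to G'd\xrightarrow{\tau_d}Gd$. Under \ref{facts}(a), it therefore acts on
mapping spaces by precomposition with $\tau_d$.

\subsection{}\label{setting}
From now on we fix a commutative square
\[
 \xymatrix@C=45pt{
 \Sch^{\op}\ar[r]^-{\mc{D}}\ar[d]&\lin\ar[d]\\
 \Corr\ar[r]^-{\D}&\Lin^{2\text{-}\op}}
\]
and two objects $I,J\in\mc{D}(*)$. Put $g^*=\mc{D}(g)$, $I_X=\pi_X^*I$ and
$J_X=\pi_X^*J$. For $f\colon X\to Y$ in $\mr{sep}$, put
$f_!=\D(X=X\to Y)$. A proper morphism $\alpha\colon W\to X$ is a $2$-morphism
from $(X\leftarrow W\to X)$ to the identity of $X$. Its image under $\D$ is a
linear transformation $\eta_\alpha\colon\mr{id}\to\alpha_!\alpha^*$.

Let $\int\Corr$ be the Grothendieck construction of the simplicial category
$\Corr$. Its objects are the diagrams $Z$ of \ref{corr}, for all $n$. A
morphism from $Z$, of size $n$, to $Z'$, of size $m$, consists of
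$\phi\colon[n]\to[m]$ and a morphism $Z\to\phi^*Z'$. Unstraightening the
simplicial map $\D$ and taking total categories, we get a functor
\[
 N\colon\textstyle\int\Corr\longrightarrow\widehat{\mc{C}\mr{at}}_\infty.
\]
Here $N(Z)\to[n]$ is the coCartesian fibration $\D(Z)$. Its fibre over $i$ is
$\mc{D}(Z_{ii})$, and its transport from $j$ to $i$ is
$\D(Z_{jj}\leftarrow Z_{ij}\to Z_{ii})$. A morphism as above is sent to
\[
 N(Z)\to N(\phi^*Z')\simeq[n]\times_{[m]}N(Z')\to N(Z').
\]

Let $\mc{M}\to\Sch^{\op}$ be the coCartesian fibration classified by $\mc{D}$.
The commutativity of the square gives equivalences
$N(\sigma)\simeq[n]\times_{\Sch^{\op}}\mc{M}$, natural in the simplex
$\sigma\colon[n]\to\Sch^{\op}$. As $*$ is initial in $\Sch^{\op}$, the object
$J$ extends to a coCartesian section $Y\mapsto J_Y$ of $\mc{M}$. Pulling it
back, we obtain coCartesian sections
\begin{equation}\label{section}
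 [n]\to N(\sigma),\qquad i\mapsto J_{\sigma(i)},
\end{equation}
natural in $\sigma$.

\section{Chains in a coCartesian fibration}\label{chains}

\subsection{}
Let $p\colon E\to B$ be a coCartesian fibration of categories. A morphism of
$E$ is \emph{vertical} if it lies over an identity. A \emph{chain} is a
functor $x\colon[n]\to E$, with $n\geq0$, which sends every arrow to a
coCartesian one. Chains form a category $\Ch$. A morphism from $x$ to
$y\colon[m]\to E$ is a pair $(\phi,\theta)$, where $\phi\colon[n]\to[m]$ is
monotone and $\theta\colon x\to y\phi$ is a natural transformation with
vertical components. The \emph{last vertex functor} is
\[
 \ell\colon\Ch\to E,\qquad \ell(x)=x(n),\qquad
 \ell(\phi,\theta)=\bigl(x(n)\xrightarrow{\theta_n}y(\phi(n))\to y(m)\bigr).
\]
We write $\ch{e}$ for the chain with the single term $e$, and
$\iota_x\colon\ch{x(n)}\to x$ for the inclusion of the last vertex. Note that
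$\ell(\iota_x)=\mr{id}$.

\begin{lem}\label{descent}
Let $\mc{C}$ be an $\infty$-category, and let $F\colon\Ch\to\mc{C}$ be a
functor sending every $\iota_x$ to an equivalence. Then $F\simeq H\circ\ell$
for some functor $H\colon E\to\mc{C}$.
\end{lem}

\begin{proof}
Fix $e\in E$, and let $K$ be the category of pairs
$(x,\,u\colon\ell(x)\to e)$. Let $K'\subset K$ be the subcategory consisting
of the pairs with $u$ vertical and of the morphisms for which $\phi$ preserves
the last element. Let $K''\subset K'$ be the full subcategory where $x$ has a
single term. Then $K''$ is the slice over $e$ of the fibre $E_{p(e)}$, so
$t=(\ch{e},\mr{id})$ is a final object of $K''$.

\emph{The inclusion $K'\to K$ has a left adjoint.} Given $(x,u)\in K$, factor
$u$ as a coCartesian morphism $c\colon x(n)\to e'$ followed by a vertical
morphism $u'$. Let $x^+$ be the chain obtained by appending $c$ to $x$.
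Consider a morphism $(\phi,\theta)\colon(x,u)\to(y,v)$ of $K$ with
$(y,v)\in K'$. Since $v$ is vertical, $\ell(\phi,\theta)\colon x(n)\to y(m)$
lies over $p(u)=p(c)$. It is therefore equal to $wc$ for a unique vertical
$w$. We have $vw=u'$, as both sides are vertical and become $u$ after
composition with $c$. Setting $\phi(n+1)=m$ and $\theta_{n+1}=w$ thus gives
the unique extension of $(\phi,\theta)$ to a morphism $(x^+,u')\to(y,v)$ of
$K'$.

\emph{The inclusion $K''\to K'$ has a right adjoint.} Indeed, a morphism
$(\ch{e'},u')\to(x,u)$ of $K'$ is just a vertical morphism $e'\to x(n)$ over
$e$. So $r(x,u)=(\ch{x(n)},u)$ is a right adjoint, with counit $\iota_x$. By
hypothesis, the counit induces an equivalence $F|_{K''}\circ r\simeq F|_{K'}$.

Applying \ref{facts}(b) to $K'\to K$ and to $r$, we find that the following
colimits exist and agree:
\[
 \varinjlim_{K}F\simeq\varinjlim_{K'}F\simeq\varinjlim_{K''}F\simeq F(\ch{e}).
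\]
These equivalences respect the canonical maps from the value at $t$, because
the counit at $t$ is the identity. Hence \ref{facts}(c) gives a functor $H$
and a transformation $F\to H\ell$ which is an equivalence at every $\ch{e}$.
Both $F$ and $H\ell$ invert $\iota_x$, so it is an equivalence at every $x$.
\end{proof}

\section{The bivariant homology functor}\label{bivariant}

\subsection{}
The objects of $\Ar=\Ar^{\mr{prop}}_{\mr{sep}}(\Sch)$ are the morphisms in
$\mr{sep}$. A morphism $\mu\colon f_1\to f_0$ is a commutative diagram
\begin{equation}\label{morphism}
 \vcenter{\xymatrix{
 X_1\ar[d]_{f_1}&
 W\ar[l]_-{\alpha}\ar[r]^-{\widetilde g}\ar[d]_{\widetilde f}
 \ar@{}[rd]|\square&X_0\ar[d]^{f_0}\\
 Y_1\ar@{=}[r]&Y_1\ar[r]^-{g}&Y_0}}
\end{equation}
with $\alpha$ proper and the right square Cartesian, taken up to isomorphism
of $W$. Composition is by base change \cite[5.2]{A}.

Put $E=\Ar^{\op}$, and let $p\colon E\to\Sch^{\op}$ send an arrow to its
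target. This is a coCartesian fibration. Its coCartesian morphisms are those
with $\alpha$ invertible, that is, the Cartesian squares. Its vertical
morphisms are the proper morphisms over a fixed target. In $E$, the morphism
$\mu$ is the composite
\begin{equation}\label{factor}
 f_0\xrightarrow{\ c\ }\widetilde f\xrightarrow{\ \alpha\ }f_1,
\end{equation}
with $c$ coCartesian and $\alpha$ vertical.

\begin{thm}\label{main}
In the situation of {\normalfont\ref{setting}}, there are a functor
$\mr{H}\colon\Ar^{\op}\to\mc{A}$ and equivalences
$\mr{H}(f)\simeq\Mor(f_!I_X,J_Y)$, for $f\colon X\to Y$ in $\mr{sep}$, with
the following property. For $\mu$ as in {\normalfont(\ref{morphism})}, the
morphism $\mr{H}(\mu)$ is identified with the composite
\begin{align*}
 \Mor(f_{0!}I_{X_0},J_{Y_0})
 &\to\Mor(g^*f_{0!}I_{X_0},g^*J_{Y_0})
 \simeq\Mor(\widetilde f_!\widetilde g^*I_{X_0},g^*J_{Y_0})\\
 &\simeq\Mor(f_{1!}\alpha_!\alpha^*I_{X_1},J_{Y_1})
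 \to\Mor(f_{1!}I_{X_1},J_{Y_1}),
\end{align*}
whose first arrow is induced by $g^*$ and whose last arrow is induced by
$\eta_\alpha$.
\end{thm}

In \cite{A} the value $\mr{H}(f)$ is also described as the morphism object
from $I_X$ to $J_Y$ in the fibration $\D(X=X\to Y)$ over $[1]$. This is the
same object, by \ref{facts}(a).

We first define the functor on chains in $E$, and then apply Lemma
\ref{descent}.

\subsection{}\label{family}
A chain $x$ in $E$ is a diagram of Cartesian squares
\[
 \xymatrix{
 X_n\ar[r]\ar[d]_{f_n}&\cdots\ar[r]&
 X_1\ar[r]\ar[d]_{f_1}&X_0\ar[d]^{f_0}\\
 Y_n\ar[r]&\cdots\ar[r]&Y_1\ar[r]&Y_0.}
\]
In a morphism $(\phi,\theta)$ of chains, $\theta$ is a map of such diagrams
which is proper on the $X_i$ and is the identity on the $Y_i$. Let
$\widehat x$ be the simplex of $\Corr$, indexed by $[n]^{\triangleleft}$,
given by
\[
 Z_{-1,-1}=*,\qquad Z_{i,-1}=X_i,\qquad Z_{ij}=Y_i\qquad(0\leq j\leq i\leq n).
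\]
Its edge from $-1$ to $i$ is $C_{f_i}$, where $C_f$ denotes the correspondence
$*\leftarrow X\xrightarrow{f}Y$. Note that $\D(C_f)\simeq f_!\pi_X^*$. The
face of $\widehat x$ opposite to $-1$ is the simplex $px$ of $\Sch^{\op}$.

Let $\Ch_+$ be $\Ch$ with the empty chain $\emptyset$ adjoined as an initial
object, and put $\widehat\emptyset=*$. Then $x\mapsto\widehat x$ is a functor
$\Ch_+\to\int\Corr$ of ordinary categories. Put $N_x=N(\widehat x)$, and let
$\mc{N}\to\Ch_+$ be the coCartesian fibration classified by $x\mapsto N_x$. We
have $N_\emptyset=\mc{D}(*)$, and $N_\emptyset\to N_x$ is the inclusion of the
fibre over $-1$.

The face inclusions $px\to\widehat x$ are natural in $x\in\Ch$. So
(\ref{section}) gives a natural transformation
\[
 j_x\colon[n]\to N(px)\to N_x,\qquad i\mapsto J_{Y_i}.
\]
Its unstraightening is a functor to $\mc{N}$ from the category of pairs
$(x,i)$ with $i\in[n]$. In that category, a morphism $(x,i)\to(y,i')$ is a
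morphism $(\phi,\theta)\colon x\to y$ with $\phi(i)\leq i'$. Composing with
the functor $x\mapsto(x,n)$, we get
\[
 s\colon\Ch\to\mc{N},\qquad s(x)=J_{Y_n}\in N_x.
\]
By construction, $s(\phi,\theta)$ is a coCartesian edge of $\mc{N}$ followed
by the edge $j_y(\phi(n)\to m)$ of $N_y$.

\subsection{}
Regard $I\otimes a$, for $a\in\mc{A}$, as an object of
$N_\emptyset\subset\mc{N}$. Define a functor $F$ from $\Ch$ to presheaves on
$\mc{A}$ by
\[
 F(x)(a)=\Map_{\mc{N}}\bigl(I\otimes a,\,s(x)\bigr).
\]
Since $\emptyset$ is initial, \ref{facts}(a) applies to $\mc{N}$ and gives
\begin{equation}\label{first}
 F(x)(a)\simeq\Map_{N_x}(I\otimes a,J_{Y_n}).
\end{equation}
It also shows that, in these terms,
\begin{equation}\label{rule}
 F(\phi,\theta)\text{ applies the functor }N_x\to N_y
 \text{ and then composes with }j_y(\phi(n)\to m).
\end{equation}
Next apply \ref{facts}(a) to $N_x\to[n]^{\triangleleft}$, and use the
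linearity of $\D(C_{f_n})$. We get equivalences, natural in $a$,
\begin{equation}\label{second}
 F(x)(a)\simeq
 \Map_{\mc{D}(Y_n)}\bigl(\D(C_{f_n})(I\otimes a),J_{Y_n}\bigr)\simeq
 \Map_{\mc{D}(Y_n)}\bigl(f_{n!}I_{X_n}\otimes a,J_{Y_n}\bigr).
\end{equation}
Thus $F(x)$ is represented by $\Mor(f_{n!}I_{X_n},J_{Y_n})$. By the Yoneda
lemma, $F$ is a functor $\Ch\to\mc{A}$.

\begin{proof}[Proof of Theorem \ref{main}]
The functor $N_{\ch{f_n}}\to N_x$ induced by $\iota_x$ is the base change of
the inclusion $\{-1,n\}\subset[n]^{\triangleleft}$, so it is fully faithful.
By (\ref{first}) and (\ref{rule}), $F(\iota_x)$ is an equivalence. Lemma
\ref{descent} now gives $\mr{H}\colon E\to\mc{A}$ with $\mr{H}\ell\simeq F$.
By (\ref{second}),
\[
 \mr{H}(f)\simeq F(\ch{f})\simeq\Mor(f_!I_X,J_Y).
\]

It remains to compute $\mr{H}$ on the two factors of (\ref{factor}). Let $x$
be the chain $f_0\xrightarrow{c}\widetilde f$. The functor $\ell$ sends the
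three morphisms
\[
 \ch{f_0}\longrightarrow x\xleftarrow{\ \iota_x\ }\ch{\widetilde f}
 \longrightarrow\ch{f_1}
\]
to $c$, the identity and $\alpha$, respectively.

The inclusions of $N_{\ch{f_0}}$ and $N_{\ch{\widetilde f}}$ into $N_x$ are
base changes, so they preserve coCartesian edges. By (\ref{rule}), $\mr{H}(c)$
is composition in $N_x$ with the coCartesian edge $J_{Y_0}\to J_{Y_1}$. By
\ref{facts}(a), its value at $a$ is
\begin{align*}
 \Map\bigl(\D(C_{f_0})(I\otimes a),J_{Y_0}\bigr)
 &\xrightarrow{\ g^*\ }
 \Map\bigl(g^*\D(C_{f_0})(I\otimes a),g^*J_{Y_0}\bigr)\\
 &\simeq\Map\bigl(\D(C_{\widetilde f})(I\otimes a),J_{Y_1}\bigr),
\end{align*}
where $g^*\D(C_{f_0})\simeq\D(C_{\widetilde f})$ comes from the $2$-simplex
$\widehat x$. The base change equivalence
$g^*f_{0!}\simeq\widetilde f_!\widetilde g^*$ is, by definition, the one
identifying both sides with $\D(X_0\leftarrow W\to Y_1)$. Composing this
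correspondence with $(*\leftarrow X_0=X_0)$ gives $C_{\widetilde f}$, so our
equivalence is the base change equivalence precomposed with $\pi_{X_0}^*$.

By (\ref{rule}) and \ref{lincat}, the value of $\mr{H}(\alpha)$ at $a$ is
precomposition with the component at $I\otimes a$ of a transformation
$\D(C_{f_1})\to\D(C_{\widetilde f})$, namely the image of the $2$-morphism
$\alpha\colon C_{\widetilde f}\Rightarrow C_{f_1}$. This $2$-morphism is
obtained from the one defining $\eta_\alpha$ by composing with
$(*\leftarrow X_1=X_1)$ and $(X_1=X_1\to Y_1)$. Its image is therefore
\[
 f_{1!}\,\eta_\alpha\,\pi_{X_1}^*\colon
 f_{1!}\pi_{X_1}^*\to f_{1!}\alpha_!\alpha^*\pi_{X_1}^*
 \simeq\widetilde f_!\pi_W^*.
\]

All the functors and transformations in these two computations are linear.
Their values at $I\otimes a$ are thus their values at $I$ tensored with $a$,
naturally in $a$. Passing to representing objects, we see that
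$\mr{H}(\mu)\simeq\mr{H}(\alpha)\circ\mr{H}(c)$ is the composite in the
statement.
\end{proof}

\begin{rem*}
The following point of view explains the choice of $\widehat x$, although the
proof does not rely on it. The fibre of $E$ over $Y$ is the mapping category
$\Corr(*,Y)$, and $f\mapsto f_!I_X$ is the transformation
$\Corr(*,Y)^{\op}\to\mc{D}(Y)$ which a $2$-categorical Yoneda lemma attaches
to $I$ (cf.\ \cite[Ch.~11]{GR}, \cite{M}). Bivariant homology is obtained by
mapping it into $J$. Lemma \ref{descent} supplies the coherence for this
directly from the simplicial definition of $\D$. This is why no structure
theory of $(\infty,2)$-categories, and no comparison between their models, is
needed.
\end{rem*}

\end{document}
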